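\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\hP}{\widehat{\mathbf{P}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\den}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\nconn}{\nleftrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of the percolation threshold theorem\\ for finite transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

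\begin{document}
\maketitle

\begin{abstract}
Consider bond percolation on a sequence of finite connected vertex-transitive graphs whose volumes diverge. Easo proved that there is a threshold for the appearance of a giant cluster exactly when the sequence has $m$-molecular subsequences for only finitely many $m$. His proof builds on the Easo--Hutchcroft uniqueness theorem, and through it on Bourgain's sharp threshold theorem. We give a short self-contained proof whose only inputs are Harris' inequality, Russo's formula and the Efron--Stein inequality. The main step shows that in a sparse graph, at a suitable supercritical parameter, any two adjacent connected sets of positive density are joined by an open path with high probability.
\end{abstract}

\section{Introduction}

In \emph{Bernoulli bond percolation} $\p_p^G$, the edges of a graph $G$ are declared open independently with probability $p$, and the components of the open subgraph are called \emph{clusters}. On the complete graph, a cluster containing a positive fraction of the vertices appears abruptly as $p$ increases \cite{ER60}. Easo \cite{Eas23} determined exactly which sequences of finite vertex-transitive graphs behave in this way. The purpose of this paper is to give an elementary proof of his theorem.

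We first fix some notation. Graphs are simple, and $(G_n)$ always denotes a sequence of finite connected (vertex-)transitive graphs with $\abs{V(G_n)} \to \infty$. The \emph{density} of a set of vertices $A$ in $G=(V,E)$ is $\den{A} := \abs{A}/\abs{V}$. We write $K_1$ for a largest cluster, $K_v$ for the cluster of a vertex $v$, and $o$ for an arbitrary fixed vertex. Parameters outside $[0,1]$ are rounded to the nearer endpoint. As in \cite{BBCR10}, a sequence $(p_n)$ is a \emph{percolation threshold} for $(G_n)$ if for each $\eps>0$,
\[
\begin{split}
	\p_{(1+\eps)p_n}^{G_n}(\den{K_1} \geq \alpha) &\to 1 \qquad \text{for some $\alpha>0$, and} \\
	\p_{(1-\eps)p_n}^{G_n}(\den{K_1} \geq \alpha) &\to 0 \qquad \text{for every $\alpha>0$.}
\end{split}
\]
The obstruction to having a threshold is expressed through a notion of Easo and Hutchcroft \cite{EH24}.

\begin{defn}
Let $m \geq 2$. The sequence $(G_n)$ is \emph{$m$-molecular} if $\liminf \abs{E(G_n)}/\abs{V(G_n)}^2 > 0$ and there are $\Aut G_n$-invariant sets of edges $F_n$ such that $\sup_n \abs{F_n}/\abs{V(G_n)} < \infty$ and $G_n \setminus F_n$ has exactly $m$ components.
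\end{defn}

\begin{thm}[Easo] \label{thm:main}
The sequence $(G_n)$ has a percolation threshold if and only if there are only finitely many $m$ for which it has an $m$-molecular subsequence.
\end{thm}

Nearly all of the work lies in the following statement. It is also the heart of \cite{Eas23}, where it appears with the same bound on the density.

\begin{prop} \label{prop:main}
Let $M \geq 1$ be an integer, and suppose that $(G_n)$ has no $m$-molecular subsequence with $m > M$. Let $\eps>0$ and $0 < \delta < \frac{\eps}{M(1+\eps)}$. Then for every sequence of parameters $(p_n)$,
\[
	\liminf_{n\to\infty} \e_{p_n}^{G_n}\den{K_o} > 0 \qquad \text{implies} \qquad \lim_{n\to\infty}\p_{(1+\eps)p_n}^{G_n}(\den{K_1} \geq \delta) = 1.
\]
\end{prop}

\subsection{Earlier work}

The proof in \cite{Eas23} adapts a coupling of Vanneuville \cite{Van22} and feeds into it two results of \cite{EH24}: in the absence of molecular subsequences, each event $\{\den{K_1} \geq \alpha\}$ has a sharp threshold, and the supercritical giant cluster is unique. Those results depend in turn on Bourgain's theorem on coarse thresholds \cite{Bou99}, Hutchcroft's universal tightness theorem \cite{Hut21}, and a uniform lower bound on connection probabilities. Molecular sequences and the converse direction are handled using the theorem of Bollob\'as, Borgs, Chayes and Riordan on dense graphs \cite{BBCR10}. A quantitative form of this argument for bounded degrees appears in \cite{Eas24}, and the theorem on dense graphs has since been reproved and extended in \cite{CMW26}. We know of no other proof of Theorem~\ref{thm:main}.

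We use none of these results. In return, our argument gives no rates of convergence, and it does not recover uniqueness of the giant at every supercritical parameter.

Several of our ingredients are familiar. Lemma~\ref{lem:meanfield} is a mean-field bound of Aizenman--Barsky type \cite{AB87}, proved by the method of Duminil-Copin and Tassion \cite{DT16}. Lemma~\ref{lem:sprinkle} rests on a two-sided form of the sprinkling estimate of Grimmett and Marstrand \cite{GM90}; this estimate also plays a part in the recent proof of supercritical sharpness \cite{DERST26}. Choosing a good parameter by pigeonholing, and locating the sets $F_n$ with Russo's formula, both have counterparts in \cite{EH24}. The chaining at the end of Lemma~\ref{lem:class} follows an argument of Schramm \cite[Lemma 2.1]{HT25}, and the diagonal construction of the threshold follows \cite{Eas23}. The new part is Section~\ref{sec:touching}, which takes the place of the sharp threshold and uniqueness theorems.

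\subsection{Proof strategy}

In the setting of Proposition~\ref{prop:main}, the mean-field bound shows that at parameter $(1+\eps)p_n$, a fraction of at least about $\eps/(1+\eps)$ of the vertices lie in \emph{large} clusters, meaning roughly clusters of positive density. The danger is that these vertices are shared among many clusters. It is enough to rule this out at a single parameter of our choice, and we choose one at which the cluster sizes are growing slowly. There the vertices of large clusters are evenly spread, by the Efron--Stein inequality. Moreover, two distinct large clusters, regarded as fixed sets, have a good chance of being disconnected in an independent percolation, since otherwise a little sprinkling would merge them.

Call two vertices \emph{close} if they are unlikely to lie in different large clusters. The two facts above imply that closeness is transitive, and that two vertices are close whenever their memberships of large clusters are correlated. By Russo's formula, the number of edges whose endpoints are not close is at most of the order of the degree. In a dense graph these edges form the set $F_n$, and we are done quickly. In a sparse graph, symmetry forces there to be none.

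In the sparse case we then walk inside any connected set of positive density and collect many nearly uncorrelated vertices, all close to the starting point. One of them is very likely to lie in a large cluster. Hence two such sets that touch are connected with high probability, and so distinct large clusters do not touch. One application of Harris' inequality and a chain of bounded length now show that all pairs of vertices are close.

\section{The mean-field lemma}

In this section we set up our tools and show that many vertices lie in clusters of positive density. Let $G=(V,E)$ be a finite connected transitive graph with $N$ vertices and degree $d$. We call $\bP_t := \p^G_{1-e^{-t}}$ percolation of \emph{rate} $t$, so that rates add when we take unions of independent configurations. Set
\[
	f(t) := \bE_t \den{K_o} = \bE_t \sum_{K} \den{K}^2,
\]
where the sum is over clusters. For a function $Z$ of the set $\omega$ of open edges, let $\nabla_e Z := Z(\omega \cup \{e\}) - Z(\omega)$. Russo's formula \cite[Section 2.4]{Gri99} and the Efron--Stein inequality \cite[Theorem 3.1]{BLM13} give
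\begin{equation} \label{eq:tools}
	\frac{d}{dt}\bE_t Z = \sum_{e \in E} \bE_t \nabla_e Z \qquad \text{and} \qquad \Var_t Z \leq t \sum_{e \in E} \bE_t (\nabla_e Z)^2 .
\end{equation}
Harris' inequality \cite[Section 2.2]{Gri99} says that two increasing functions of independent bits, or two decreasing ones, have non-negative covariance. Finally, write $K_A$ for the set of vertices connected to a set $A$. Given $K_A$ and the states of the edges meeting it, the rest of the configuration is percolation on the subgraph induced by $V \setminus K_A$. We call this the \emph{Markov property}.

\begin{lem} \label{lem:meanfield}
Suppose that $t>0$ and $f(t) \geq \alpha > 0$. Then for all $\eps,\gamma>0$ and every integer $k \geq 1$,
\[
	\bP_{(1+\eps)t}(\den{K_o} \geq \gamma) \geq \frac{\eps}{1+\eps} - \frac{1}{k\alpha} - k\gamma.
\]
\end{lem}

\begin{proof}
Work at a rate $s \geq t$. Fix a set $W \ni o$, let $C$ be the cluster of $o$ in the subgraph induced by $W$, and let $b$ be the number of edges from $C$ to $V \setminus W$. Every vertex of $K_o \setminus C$ is joined, by an open path avoiding $C$, to the outer endpoint of one of these $b$ edges that is itself open. Conditioning on $C$ and using transitivity gives
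\begin{equation} \label{eq:exit}
	f(s) \leq \bE_s\den{C} + s f(s)\, \bE_s b.
\end{equation}

Now let $R$ consist of $k$ uniform random vertices, independent of each other and of $\omega$, and put $\phi(s) := \bP_s(o \notin K_R) = \bE_s(1-\den{K_o})^k$. By the Markov property, we may condition on $R$ and $K_R$ and apply \eqref{eq:exit} with $W = V \setminus K_R$ whenever $o \notin K_R$. In that case $C = K_o$, and $b$ counts the edges whose opening would connect $o$ to $R$. Averaging and using Russo's formula,
\[
	f(s)\phi(s) \leq \bE_s\bigl[\den{K_o}(1-\den{K_o})^k\bigr] - s f(s)\phi'(s) \leq \frac1k - s f(s)\phi'(s).
\]
Thus $(s\phi(s))' \leq 1/(k\alpha)$, and integrating from $t$ gives $\phi((1+\eps)t) \leq \frac{1}{1+\eps} + \frac{1}{k\alpha}$. To conclude, note that $1-\phi(s) \leq \bP_s(\den{K_o} \geq \gamma) + k\gamma$.
\end{proof}

\section{Choosing the parameter} \label{sec:parameter}

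In this section we pick the rate at which the rest of the argument takes place. Fix a sequence $(G_n)$, constants $\alpha>0$ and $0<\eps'<\eps$, and rates $t_n>0$ such that $f(t_n) \geq \alpha$ in $G_n$. We drop $n$ from the notation, so graphs, vertices and sets all stand for sequences, and limits are as $n \to \infty$. Everything below remains valid along subsequences.

Consider the continuous function
\[
	\Psi(t) := f(t) + \sum_{j \geq 1} 2^{-j}\, \bP_t(\den{K_o} \geq 4^{-j}),
\]
which takes values in $[0,2]$. Set $L := 2/\log\frac{1+\eps}{1+\eps'}$, and let $T$ maximise $\Psi(t) - L\log t$ over $t \geq (1+\eps')t_n$. Comparison with the left endpoint shows that $T \leq (1+\eps)t_n$. Comparison with $(1+r)T$ shows that $\Psi((1+r)T) - \Psi(T) \leq Lr$ for all $r>0$. Each term of $\Psi$ is non-decreasing in $t$, so
\begin{equation} \label{eq:slow}
	f((1+r)T) - f(T) \leq Lr, \qquad Tf'(T) \leq L, \qquad T\,\frac{d}{dt}\Big|_{t=T}\bP_t(\den{K_o} \geq 4^{-j}) \leq 2^j L.
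\end{equation}
From now on we write $\bP := \bP_T$, and likewise for expectations and variances.

Pass to a subsequence along which $\bP(\den{K_o} \geq 4^{-j})$ converges for each $j$. The limits increase with $j$ to some $\theta_*$. Letting $\gamma \to 0$ and then $k \to \infty$ in Lemma~\ref{lem:meanfield} shows that
\[
	\theta_* \geq \frac{\eps'}{1+\eps'}.
\]
Choose $\eta = 4^{-j_n}$ tending to zero so slowly that $\theta := \bP(\den{K_o} \geq \eta) \to \theta_*$. Call a cluster \emph{large} if its density is at least $\eta$, and let $I$ be the union of the large clusters. By construction,
\begin{equation} \label{eq:gap}
	\lim_{\gamma \to 0}\,\limsup_{n \to \infty}\, \bP(o \in I,\ \den{K_o} < \gamma) = 0.
\end{equation}

The first consequence of \eqref{eq:slow} is that $I$ is evenly spread. Let $\mu$ be the uniform probability measure on $\Aut G$.

\begin{lem} \label{lem:spread}
For all $U \subseteq V$ and $\Lambda \subseteq \Aut G$, the random variable $Z := \mu\{g \in \Lambda : gU \subseteq I\}$ has mean $\mu(\Lambda)\bP(U \subseteq I)$ and variance at most $2L\abs{U}^2\sqrt{\eta}$.
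\end{lem}

\begin{proof}
The mean is given by invariance. Opening an edge adds to $I$ at most two clusters that were not large, so $\nabla_e\den{I} \leq 2\eta$. Under $\mu$, the vertex $gu$ is uniform for each $u \in U$, so $0 \leq \nabla_e Z \leq \abs{U}\,\nabla_e\den{I}$. Hence by \eqref{eq:tools} and \eqref{eq:slow},
\[
	\Var Z \leq 2\eta\abs{U}^2\, T\sum_{e \in E}\bE\nabla_e\den{I} = 2\eta\abs{U}^2\, T\,\frac{d}{dt}\Big|_{t=T}\bP_t(\den{K_o} \geq \eta) \leq 2L\abs{U}^2\sqrt\eta. \qedhere
\]
\end{proof}

For deterministic sets $A,B \subseteq V$, let $\sigma(A,B) := \bP(A \nconn B)$ be the probability that no open path joins them. The second consequence of \eqref{eq:slow} is that this function is seldom small when evaluated at two clusters.

\begin{lem} \label{lem:sprinkle}
For every $\gamma>0$ there is $c>0$, independent of $n$, such that with $\bP$-probability at least $1-\gamma$, any two distinct clusters $A,B$ of density at least $\gamma$ satisfy $\sigma(A,B) \geq c$.
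\end{lem}

\begin{proof}
Fix an integer $k \geq \max\{2,2L/\gamma^3\}$ and set $c := 2^{-k^2}$. Let $A,B$ be disjoint sets of vertices. Let $q$ be the probability that $A \nconn B$ when the edges meeting $A \cup B$ have rate $2T/k$ and all others have rate $T$. Under $\bP$, we can write the configuration on the edges meeting $A \cup B$ as a union of $k$ independent layers of rate $T/k$. A shortest open path from $A$ to $B$ contains at most two of these edges, so it needs only two of the layers. Thus $\{A \nconn B\}$ is the intersection of $\binom k2$ decreasing events of probability $q$, and Harris' inequality gives $\sigma(A,B) \geq q^{k^2}$. In particular, $\sigma(A,B) < c$ implies $q \leq 1/2$.

Now sample $\omega$ from $\bP$, and obtain $\omega'$ by adding an independent percolation of rate $2T/k$. The event that $A$ and $B$ are clusters of $\omega$ depends only on the edges meeting $A \cup B$. Given this event, $A$ and $B$ are therefore connected in $\omega'$ with probability at least $1-q$. The increase of $\sum_K\den{K}^2$ from $\omega$ to $\omega'$ is the sum of $2\den{A}\den{B}$ over the unordered pairs of clusters that become connected. So if $Y$ counts the unordered pairs of clusters of $\omega$ that violate the conclusion of the lemma, then
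\[
	\gamma^2\,\bE Y \leq f((1+2/k)T) - f(T) \leq \frac{2L}{k} \leq \gamma^3. \qedhere
\]
\end{proof}

\section{The touching lemma} \label{sec:touching}

In this section we find pairs of vertices that are unlikely to lie in different large clusters. We keep the setting of Section~\ref{sec:parameter}. Define
\[
	\rho(u,v) := \bE\bigl[\den{K_u}\den{K_v}\1_{u \nconn v}\bigr].
\]
We say that $u$ and $v$ are \emph{close}, written $u \sim v$, if $\rho(u,v) \to 0$. This is equivalent to
\[
	\bP(u,v \in I,\ u \nconn v) \to 0.
\]
Indeed, this probability is at least $\rho(u,v) - \eta$ and at most $\gamma^{-2}\rho(u,v) + 2\bP(o \in I,\den{K_o}<\gamma)$ for every $\gamma>0$, and we can apply \eqref{eq:gap}. Closeness is reflexive and symmetric. The next lemma shows that it is transitive and that it holds for correlated vertices. Write $\Cov(u,v)$ for the covariance of $\1_{u \in I}$ and $\1_{v \in I}$.

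\begin{lem} \label{lem:close}
We have $u \sim v$ in each of the following cases:
\begin{enumerate}
	\item[\textup{(a)}] $u \sim w$ and $w \sim v$ for some $w$;
	\item[\textup{(b)}] $\liminf \Cov(u,v) > 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $u \not\sim v$, and pass to a subsequence along which $\rho(u,v) \geq 3\gamma$ for some constant $\gamma>0$. For each automorphism $g$, the clusters $K_{gu}$ and $K_{gv}$ are then distinct and of density at least $\gamma$ with probability at least $2\gamma$. By Lemma~\ref{lem:sprinkle}, with probability at least $\gamma$ they also satisfy $\sigma(K_{gu},K_{gv}) \geq c$. So there is a configuration in which all of this holds for a set of $g$ of $\mu$-measure at least $\gamma$. That configuration has at most $\gamma^{-2}$ ordered pairs of clusters of density at least $\gamma$. Choosing the most popular pair, we obtain deterministic sets $A,B$ with
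\[
	\sigma(A,B) \geq c \qquad \text{and} \qquad \mu(\Lambda) \geq \gamma^3, \qquad \text{where } \Lambda := \{g : gu \in A,\ gv \in B\}.
\]

Let $\hP$ be the joint law of a new configuration, conditioned on $\{A \nconn B\}$, and an independent uniform element $g$ of $\Lambda$. For $Z$ as in Lemma~\ref{lem:spread}, this conditioning changes the mean of $Z$ by at most $\sqrt{\Var Z/c}$, by Cauchy--Schwarz. Dividing by $\mu(\Lambda)$, we find that
\begin{equation} \label{eq:mixing}
	\hP(gU \subseteq I) = \bP(U \subseteq I) + o(1) \qquad \text{whenever } \abs{U} \leq 3.
\end{equation}

In case (a), Harris' inequality and \eqref{eq:mixing} give $\hP(gu,gw,gv \in I) \geq \theta^3 - o(1)$. Since $gu \nconn gv$ under $\hP$, this event forces one of the pairs $(gu,gw)$ and $(gw,gv)$ to lie in two different large clusters. That has probability $o(1)$ before conditioning, and hence also under $\hP$. This is a contradiction.

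In case (b), reveal $g$, the set $K_A$, and the edges meeting $K_A$. This determines whether $A \nconn B$ and whether $gu \in I$. If $A \nconn B$ then $gv \notin K_A$, so by the Markov property the conditional probability that $gv \in I$ is at most $\theta$. Hence $\hP(gu,gv \in I) \leq \theta\,\hP(gu \in I)$. By \eqref{eq:mixing} this says that $\bP(u,v \in I) \leq \theta^2 + o(1)$, again a contradiction.
\end{proof}

For the remaining two lemmas of this section, we assume that
\begin{equation} \label{eq:edges}
	\max_{xy \in E}\rho(x,y) \to 0.
\end{equation}
We will see in Section~\ref{sec:threshold} that this is automatic when $d/N \to 0$. Say that two sets \emph{touch} if they are disjoint and some edge of $G$ joins them.

\begin{lem}[Touching lemma] \label{lem:touching}
Assume \eqref{eq:edges}. Let $A$ and $B$ be touching sets that induce connected subgraphs and whose densities are bounded away from zero. Then $\sigma(A,B) \to 0$.
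\end{lem}

\begin{proof}
Fix an integer $k \geq 1$ and an edge $xy$ with $x \in A$ and $y \in B$. Call $u$ and $v$ \emph{correlated} if $u=v$ or $\Cov(u,v) \geq 1/k$. The covariances are non-negative by Harris' inequality. By transitivity and Lemma~\ref{lem:spread}, every $u$ satisfies $\frac1N\sum_v\Cov(u,v) = \Var\den{I} \to 0$. So each vertex is correlated with only $o(N)$ vertices.

We construct $x_1,\dots,x_k \in A$, all close to $x$ and with no two correlated. Start with $x_1 := x$. Given $x_1,\dots,x_i$ with $i<k$, let $A'$ be the set of vertices of $A$ that are correlated with at least one of them. For large $n$ this is a non-empty proper subset of $A$. Since $A$ is connected, some $z \in A'$ has a neighbour $x_{i+1} \in A \setminus A'$. Lemma~\ref{lem:close} gives $z \sim x$, and \eqref{eq:edges} gives $x_{i+1} \sim z$. Hence $x_{i+1} \sim x$, as required.

The number of $i$ with $x_i \in I$ has mean $k\theta$ and variance at most $2k$. By Chebyshev's inequality, it vanishes with probability at most $2/(k\theta^2)$. Construct $y_1,\dots,y_k \in B$ from $y$ in the same way. As $x \sim y$, we have $x_i \sim y_j$ for all $i,j$. Therefore
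\[
	\sigma(A,B) \leq \frac{4}{k\theta^2} + \sum_{i,j=1}^k\bP(x_i,y_j \in I,\ x_i \nconn y_j) = \frac{4}{k\theta_*^2} + o(1).
\]
Since $k$ was arbitrary, the lemma follows.
\end{proof}

Together with Lemma~\ref{lem:sprinkle}, this says that distinct clusters of positive density rarely touch. We now combine it with a lower bound on the chance that they do.

\begin{lem} \label{lem:connected}
Assume \eqref{eq:edges}. If $\liminf\bP(u \conn v) > 0$, then $u \sim v$.
\end{lem}

\begin{proof}
Let $J$ be the event that $K_u$ and $K_v$ touch. Condition on $K_u = A$, where $v \notin A$. Then $K_v$ is the cluster of $v$ in percolation on $V \setminus A$, and both $\den{K_v}$ and $\1_J$ are increasing functions of this percolation. An open path from $v$ to $u$ reaches a neighbour of $A$ before it enters $A$, so $\bP(J \mid K_u = A) \geq \bP(u \conn v)$. Applying Harris' inequality and averaging over $A$ gives
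\[
	\bE\bigl[\den{K_u}\den{K_v}\1_J\bigr] \geq \bP(u \conn v)\,\rho(u,v).
\]
If $u \not\sim v$, then along a subsequence the right side is at least $3\gamma$ for some constant $\gamma>0$. So with probability at least $2\gamma$, the clusters $K_u$ and $K_v$ touch and both have density at least $\gamma$. By Lemma~\ref{lem:sprinkle}, some such outcome also has $\sigma(K_u,K_v) \geq c$. These two sets contradict Lemma~\ref{lem:touching}.
\end{proof}

\section{Characterising when a threshold exists} \label{sec:threshold}

In this section we prove Proposition~\ref{prop:main} and Theorem~\ref{thm:main}. We begin by finding a big set of mutually close vertices, still in the setting of Section~\ref{sec:parameter}. This is the only step that uses the hypothesis on molecular subsequences.

\begin{lem} \label{lem:class}
Suppose that $(G_n)$ has no $m$-molecular subsequence with $m>M$. Then along a subsequence there are sets $W \subseteq V$ with $\den{W} \geq 1/M$ and $\max_{u,v \in W}\rho(u,v) \to 0$.
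\end{lem}

\begin{proof}
For $\beta>0$, let $H_\beta$ be the graph on $V$ in which distinct $u,v$ are adjacent when $\rho(u,v)<\beta$. Let $F_\beta$ be the set of edges of $G$ that are missing from $H_\beta$; it is $\Aut G$-invariant. For large $n$ we have $T \geq 1/(2d)$, since otherwise counting paths would give $\alpha \leq f(T) \leq 2/N$. By Russo's formula, $f'(T) = 2\sum_{xy \in E}\rho(x,y)$. So \eqref{eq:slow} implies that
\begin{equation} \label{eq:few}
	\abs{F_\beta} \leq Ld/\beta.
\end{equation}
Pass to a subsequence along which $d/N$ converges. We claim that there is $a>0$ such that for each $\beta>0$ and all large $n$, the graph $H_\beta$ has minimum degree at least $aN$ and at most $M$ components.

Suppose first that $d/N \to 0$. A non-empty invariant set of edges covers every vertex, and so has at least $N/2$ elements. By \eqref{eq:few}, each $F_\beta$ is therefore empty for large $n$. Thus $H_\beta$ is connected and \eqref{eq:edges} holds. For each $u$, the average of $\bP(u \conn v)$ over $v$ is $f(T) \geq \alpha$, so at least $\alpha N/2$ vertices $v$ have $\bP(u \conn v) \geq \alpha/2$. Lemma~\ref{lem:connected}, applied to the worst such pair for each $n$, shows that $\rho(u,v) \to 0$ uniformly over these pairs. The claim follows with $a = \alpha/3$.

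Otherwise $d \geq 2aN$ for some constant $a>0$. By \eqref{eq:few} we have $\abs{F_\beta} \leq LN/\beta$. So for large $n$ the regular graph $G \setminus F_\beta$ has degree at least $d - 2L/\beta \geq aN$, and hence at most $1/a$ components. If it had more than $M$ components for infinitely many $n$, then one number $m>M$ would recur infinitely often, giving an $m$-molecular subsequence. Since $H_\beta$ contains $G \setminus F_\beta$, the claim holds here too.

Now let $\beta = \beta_n$ tend to zero so slowly that the claim remains true, and let $W$ be a largest component of $H_\beta$. Along a geodesic in $H_\beta$, the neighbourhoods of every third vertex are disjoint, so $W$ has diameter at most $3/a$. Any two vertices of $W$ are thus linked by a chain of boundedly many close pairs, and are close by Lemma~\ref{lem:close}(a). Applying this to the pair that maximises $\rho$ completes the proof.
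\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose not. Pass to a subsequence along which $\p_{(1+\eps)p_n}(\den{K_1} \geq \delta)$ is bounded away from $1$ and $\e_{p_n}\den{K_o} \geq \alpha > 1/N$ for some constant $\alpha$. Then $p_n>0$, and $(1+\eps)p_n<1$ because $G_n$ is connected. Set $t_n := -\log(1-p_n)$, and pick $\eps' \in (0,\eps)$ with $\delta < \frac{\eps'}{M(1+\eps')}$. We are now in the setting of Section~\ref{sec:parameter}, with $\delta < \theta_*/M$. Since
\[
	1-e^{-T} \leq 1-(1-p_n)^{1+\eps} \leq (1+\eps)p_n,
\]
it is enough to show that $\bP(\den{K_1} \geq \delta) \to 1$ along a further subsequence.

Take $W$ from Lemma~\ref{lem:class} and let $X := W \cap I$. Lemma~\ref{lem:spread} with $U = \{o\}$ and $\Lambda = \{g : go \in W\}$ shows that $\den{X} - \theta\den{W} \to 0$ in probability. Each vertex of $X$ is disconnected from at least $\abs{X} - \abs{K_1}$ vertices of $X$, so
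\[
	\bE\bigl[\den{X}\,(\den{X} - \den{K_1})_+\bigr] \leq \max_{u,v \in W}\bP(u,v \in I,\ u \nconn v) \to 0.
\]
As $\liminf\theta\den{W} \geq \theta_*/M > \delta$, it follows that $\bP(\den{K_1} \geq \delta) \to 1$.
\end{proof}

It remains to construct the threshold by a diagonal argument, and to prove the converse by a union bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $(G_n)$ has no $m$-molecular subsequence with $m>M$. For each integer $k \geq 2$ and all large $n$, continuity provides a parameter $q_n(k)$ with $\e_{q_n(k)}\den{K_o} = 1/k$. By Proposition~\ref{prop:main}, we can choose $n_2<n_3<\cdots$ such that
\[
	\p_{(1+1/j)q_n(k)}\Bigl(\den{K_1} \geq \frac{1}{2M(j+1)}\Bigr) \geq 1-\frac1k \qquad \text{for all $1 \leq j \leq k$ and $n \geq n_k$.}
\]
Set $p_n := q_n(k)$ for $n_k \leq n < n_{k+1}$. Given $\eps>0$, taking any fixed $j \geq 1/\eps$ verifies the supercritical condition. The subcritical condition holds because
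\[
	\e_{(1-\eps)p_n}\den{K_1}^2 \leq \e_{p_n}\sum_K\den{K}^2 = \e_{p_n}\den{K_o} \to 0.
\]

Conversely, let $(p_n)$ be a percolation threshold, and take $\alpha>0$ with $\p_{2p_n}(\den{K_1} \geq \alpha) \to 1$. We show that there is no $m$-molecular subsequence with $m>1/\alpha$. Suppose that there is, and restrict to it, so that $\abs{F_n} \leq CN$ and $d \geq aN$ for constants $C,a>0$. The group $\Aut G_n$ permutes the components of $G_n \setminus F_n$ transitively, so each has density $1/m<\alpha$. Hence the $\p_{2p_n}$-probability that all edges of $F_n$ are closed tends to zero. This probability is at least $(1-2p_n)_+^{CN}$, so $Np_n \to \infty$.

If $\den{K_1}<a/2$, then at least $aN^2/4$ edges join distinct clusters. Assigning the clusters to two sides by fair coin tosses shows that some set of vertices then has at least $aN^2/8$ boundary edges, all of them closed. A union bound over sets gives
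\[
	\p_{p_n/2}(\den{K_1}<a/2) \leq 2^N\exp(-a p_n N^2/16) \to 0,
\]
which contradicts the subcritical condition with $\eps = 1/2$.
\end{proof}

\end{document}
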